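# A short proof of the exponential decay of threshold correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannitsi and Madrid estimated how rarely $n$ integer dilates of a symmetric periodic function can all lie above a threshold or all lie below its negative. We give a short, self-contained proof of their full theorem. The cyclic covering theorem used in earlier proofs, and its transfer from a finite grid to the circle, are replaced by one pointwise inequality that follows from concavity. The same idea shows that the polynomial factor in their theorem is not optimal in general.

## 1. The theorem and what is new

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $m$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$ and $\{x\}$ for the fractional part of $x$.

Let $f:\mathbb R\to[-1,1]$ be continuous, $1$-periodic, even and strictly decreasing on $[0,\frac12]$, with $f(0)=1$ and $f(t+\frac12)=-f(t)$. Fix $0\le\alpha<1$ and define $\rho\in(0,\frac14]$ by $f(\rho)=\alpha$. For a finite nonempty set $A$ of positive integers, the sets on which all $f(at)>\alpha$, respectively all $f(at)<-\alpha$, are
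$$
\begin{aligned}
S^+(A)&=\{t\in\mathbb T:\|at\|<\rho\text{ for all }a\in A\},\\
S^-(A)&=\{t\in\mathbb T:\|at-\tfrac12\|<\rho\text{ for all }a\in A\}.
\end{aligned}
$$
Put
$$
S(A)=S^+(A)\cup S^-(A),\qquad P(A)=m(S(A)),\qquad F(n)=\inf_{|A|=n}P(A).
$$
Throughout,
$$
\ell=\lfloor 1/\rho\rfloor\ge4,\qquad \lambda=\frac{\ell-1}{\ell-2},\qquad \gamma=\log_2\lambda .
$$
When $\rho=1/\ell$, we have $\lambda=(1-\rho)/(1-2\rho)$. Constants $C$ do not depend on $n$.

**Theorem A** (Giannitsi and Madrid [GM, Theorem 1.2]). *For all $n\ge1$ we have $F(n)\ge4\rho^n$, and:*

*(i) if $1/\rho$ is an integer, then $F(n)\le Cn^{\gamma}\rho^n$;*

*(ii) otherwise, $F(n)\le C\ell^{-n}$.*

*The limit $\lim_{n\to\infty}F(n)^{1/n}$ exists and lies in $[\rho,1/\ell]$. In case (i) it equals $\rho$.*

### Previous work

The original problem concerns the signs of cosines, where $\rho=\frac14$. In that case Gonçalves, Oliveira e Silva and Steinerberger [GOS] proved $F(2)=\frac13$. Dou, Goh, Liu, Legate and Pettigrew [DGLLP] proved $F(3)=\frac19$ and $F(n)\le3^{1-n}$. Becker proved $F(n)\ge4^{-n}$, as reported in [ZZZZ]. Independently of [GM], Zang, Zhao, Zhao and Zhou [ZZZZ] proved $F(4)=\frac1{33}$ and
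$$4^{1-n}\le F(n)\le16\,n^{\log_2(3/2)}4^{-n}.$$

The main difficulty in Theorem A is (i). The proofs in [GM] and, for $\ell=4$, in [ZZZZ] both have four stages.

1. They prove a covering theorem of Polak and Schrijver [P, Theorem 9.3.3] on the grid $\frac1{q_d}\mathbb Z$, by a case analysis of a floor function. The modulus is
$$
q_d=\ell^d-(1+\ell+\dots+\ell^{d-1})=\frac{(\ell-2)\ell^d+1}{\ell-1}.
$$
2. They modify the multipliers modulo $q_d$ and pass from grid points to intervals by a perturbation estimate.
3. They build frequency sets recursively, maintaining exact descriptions of $S^+$ and $S^-$.
4. They choose the block lengths in this recursion greedily and estimate their growth.

### What is new

We replace stages 1 and 2 by the inequality
$$
\|t\|\le(\ell-1)\,\|q_dt\|\qquad\text{for all }t\in S^+(\{1,\ell,\dots,\ell^{d-1}\}).
$$
It holds directly on the circle, its constant is independent of $d$, and its proof is a few lines with no cases. We then track only an upper bound for the radius of $S^+$, and we use the explicit block lengths $2^j+1$. One lemma gives the starting sets and the recursive steps for both (i) and (ii). For the lower bound, we avoid the sumset inequality used in both papers by moving a base point to the boundary of a box.

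Several ingredients come from earlier work. The numbers $q_d$ are due to Polak and Schrijver. The observation about base-$\ell$ digits, the recursion $A\mapsto D\cup qA$ with roughly doubling blocks, and the averaging of two boxes appear in both [GM] and [ZZZZ]. The argument in Section 4 is that of [GM].

Sections 2–4 contain the entire proof of Theorem A. They quote only Fubini's theorem and Fekete's lemma. Section 5, which is not needed for that proof, lowers the exponent $\gamma$ for $\ell=5$ and for all large $\ell$.

## 2. The upper bounds

Let $D_d=\{1,\ell,\dots,\ell^{d-1}\}$ for $d\ge1$.

**Lemma 1.** *If $t\in S^+(D_d)$, then $\|t\|\le(\ell-1)\|q_dt\|$.*

*Proof.* Take $0\le t<1$. Since $\|\ell^jt\|<1/\ell$ for $0\le j<d$, each of the first $d$ base-$\ell$ digits of $t$ is $0$ or $\ell-1$. Hence $\ell^dt=(\ell-1)k+s$ with $k\in\mathbb Z$ and $0\le s<1$. Therefore
$$
q_dt=(\ell-2)k+\frac{(\ell-2)s+t}{\ell-1}.
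$$
The last fraction is a convex combination of $s$ and $t$. The function $\|x\|=\min(x,1-x)$ is concave and nonnegative on $[0,1]$, so $\|q_dt\|\ge\|t\|/(\ell-1)$. ∎

Define the *radius* of $A$ by
$$r(A)=\sup\{\|t\|:t\in S^+(A)\}.$$
It is enough to construct sets of small radius, because
$$
F(n)\le2r(A)\qquad\text{whenever }|A|\le n-3. \tag{1}
$$
To see this, enlarge $A$ to an $n$-element set containing $1,2,3$. This can only shrink $S^+$. It also makes $S^-$ empty: two of the points $0,t,2t,3t$ of $\mathbb T$ are within $\frac14$ of each other, so $\|jt\|\le\frac14$ for some $j\in\{1,2,3\}$.

**Lemma 2.**

*(a) If $q$ is a positive integer and $r(A)\le1-q\rho$, then $r(\{1\}\cup qA)\le r(A)/q$.*

*(b) If $r(A)\le\ell^{-d-1}$, then $r(D_d\cup q_dA)\le r(A)/q_d$.*

*Proof.* In (b), put $q=q_d$. Let $t$ belong to $S^+$ of the new set. Then $qt\in S^+(A)$, so $\|qt\|\le r(A)$. We claim that
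$$q\|t\|+\|qt\|<1.$$
In (a), this follows from $\|t\|<\rho$. In (b), Lemma 1 bounds the left side by $\big((\ell-2)\ell^d+2\big)r(A)<1$.

Thus $x=q\|t\|$ satisfies $x+\|x\|<1$, which forces $x<\frac12$. Hence $q\|t\|=\|qt\|\le r(A)$. ∎

Starting from $r(\{1\})=\rho$, we may apply (a) repeatedly with $q=\ell-1$, since $\rho\le1-(\ell-1)\rho$. This gives
$$
r(G_k)\le\rho\,(\ell-1)^{-k},\qquad\text{where }G_k=\{1,\ell-1,\dots,(\ell-1)^k\}. \tag{2}
$$
Since $F(n)\le1$, it suffices to prove (i) and (ii) for large $n$.

**Proof of (ii).** Here $1-\ell\rho>0$, so by (2) we can fix $k$ with $r(G_k)\le1-\ell\rho$. Apply Lemma 2(a) $j$ times with $q=\ell$. By (1), $F(k+4+j)\le2\ell^{-j}$ for every $j\ge0$. ∎

**Proof of (i).** Call an application of Lemma 2(b) a *block of length $d$*. It adds at most $d$ frequencies and divides the radius by at least
$$q_d\ge\ell^d/\lambda\ge\ell^{d-1}.$$

Put $d_j=2^j+1$ and start from $G_3$. It has four elements and radius at most $\ell^{-1}(\ell-1)^{-3}\le\ell^{-3}=\ell^{-d_0-1}$. A set of radius at most $\ell^{-d_j-1}$ admits a block of any length up to $d_j$. After a block of length $d_j$, its radius is at most $\ell^{-2d_j}=\ell^{-d_{j+1}-1}$.

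Given $n\ge8$, we can therefore apply blocks of lengths $d_0,d_1,\dots,d_k$, shortening the last if necessary so that the total length is $n-7$. Then $2^k\le d_0+\dots+d_{k-1}+1\le n$, so $\lambda^k\le n^\gamma$. The resulting set has at most $n-3$ elements, and (1) gives
$$
F(n)\le2\ell^{-3}\lambda^{k+1}\ell^{-(n-7)}\le3\ell^4\,n^{\gamma}\ell^{-n}.\qquad∎
$$

## 3. The lower bound

Let $A=\{a_1,\dots,a_n\}$ and $\Phi(t)=(a_1t,\dots,a_nt)\in\mathbb T^n$. The set
$$K=(0,\rho)^n\cup(\tfrac12,\tfrac12+\rho)^n$$
has measure $2\rho^n$. By Fubini's theorem there is $v\in\mathbb T^n$ such that
$$E=\{t\in\mathbb T:v+\Phi(t)\in K\}$$
has measure at least $2\rho^n$.

Moving $v$ along the orbit $v+\Phi(\mathbb T)$ only translates $E$. This orbit is connected and meets $K$. It also leaves $K$, since its first coordinate takes every value. So we may assume that $v\in\partial K$.

Since $v\in\overline K$, we have
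$$\Phi(E)\subset K-v\subset(-\rho,\rho)^n\cup(\tfrac12-\rho,\tfrac12+\rho)^n.$$
Thus both $E$ and $-E$ lie in $S(A)$. Moreover, some coordinate $v_i$ is one of $0,\frac12,\rho,\frac12+\rho$. Since $\rho\le\frac14$, the odd function $\sin(4\pi a_it)$ is positive throughout $E$ in the first two cases and negative throughout $E$ in the last two. Hence $E$ and $-E$ are disjoint, and
$$P(A)\ge2m(E)\ge4\rho^n.\qquad∎$$

## 4. The limit

Let $|A|=n$, $|B|=n'$, and let $N>\max A$ be an integer. Then $|A\cup NB|=n+n'$ and
$$S(A\cup NB)\subset S(A)\cap\{t:Nt\in S(B)\}.$$
The set $S(A)$ is a finite union of arcs, say $J$ of them, so it meets at most $NP(A)+2J$ of the intervals $[i/N,(i+1)/N)$. In each such interval, the condition $Nt\in S(B)$ holds on a set of measure $P(B)/N$. Hence
$$F(n+n')\le\big(P(A)+2J/N\big)P(B).$$

Letting $N\to\infty$ and taking infima gives $F(n+n')\le F(n)F(n')$. By Fekete's lemma, $F(n)^{1/n}$ converges. Sections 2 and 3 place the limit in $[\rho,1/\ell]$. This completes the proof of Theorem A. ∎

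## 5. Two by-products

In this section $\rho=1/\ell$.

### 5.1 The covering theorem

We did not use the Polak–Schrijver covering theorem, stated as [GM, Theorem 1.3], but it follows from Lemma 1. Let $q=q_d=\ell q_{d-1}-1$, where $q_0=1$. If $q\nmid k$, then $t=k/q$ violates the conclusion of Lemma 1. So $\|\ell^jk/q\|\ge1/\ell$ for some $0\le j<d$, and equality is impossible because $\gcd(q,\ell)=1$. Replacing $k$ by $q_{d-1}k$ gives the same statement for the multipliers $q_{d-1},1,\ell,\dots,\ell^{d-2}$ used in [GM].

The optimality of $q_d$ is the usual slicing bound. Let $X\subset\mathbb T^d$ be finite and nonempty, and suppose that any two of its points are more than $1/\ell$ apart in some coordinate. We show that $|X|\le q_d$, which is trivial for $d=0$.

Cover the last coordinate circle by $\ell$ closed arcs of length $1/\ell$, with a point of $X$ lying over a common endpoint. By induction, at most $q_{d-1}$ points lie over each arc. One point is counted twice, so $|X|\le\ell q_{d-1}-1=q_d$. For a strict cover with modulus $q$ and multipliers $b_1,\dots,b_d$, apply this to the $q$ points $k(b_1,\dots,b_d)/q$.

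### 5.2 The exponent $\gamma$ is not optimal in general

Giannitsi and Madrid show that their construction loses exactly a factor of order $n^\gamma$ [GM, Proposition 6.1]. The concavity argument also works for geometric progressions with rational ratio, and these allow longer blocks.

**Theorem B.** *Let $\rho=1/\ell$, and let $1\le c\le\ell-2$ be an integer coprime to $\ell$. Put*
$$
\lambda_c=\frac{\ell-c}{\ell-c-1},\qquad \kappa=\frac{\log\ell}{\log(\ell/c)},\qquad \gamma_c=\frac{\log\lambda_c}{\log(1+\kappa)}.
$$
*Then $F(n)\le Cn^{\gamma_c}\ell^{-n}$ for all $n\ge1$.*

Here $\gamma_1=\gamma$. For $\ell=5$ we get $\gamma_2\approx0.400$, whereas $\gamma\approx0.415$. For large $\ell$, one of $(\ell-1)/2$, $\ell/2-1$ and $\ell/2-2$ is an integer coprime to $\ell$. With this choice of $c$, as $\ell\to\infty$,
$$
\gamma_c\sim\frac{2}{\ell\log\log\ell},\qquad\text{whereas}\qquad\gamma\sim\frac1{\ell\log2}.
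$$

*Proof.* Put $\beta=\ell/c$. For $d\ge1$, let $D$ consist of the numbers $b_j=c^{d-1-j}\ell^j$ with $0\le j<d$, and let
$$
q=\ell^d-\sum_{j}b_j=\frac{(\ell-c-1)\ell^d+c^d}{\ell-c}.
$$
These moduli occur in the family of lattice packings of Buys, Polak and Zuiddam [BPZ], although we use no result from that paper. Note that $\ell^{d-1}\le\ell^d/\lambda_c\le q\le\ell^d$. We claim that
$$
r(A)\le\ell^{-2}\beta^{-d}\quad\Longrightarrow\quad r(D\cup qA)\le r(A)/q. \tag{3}
$$

Let $t\in\mathbb R$ represent a point of $S^+(D\cup qA)$. Write $b_jt=k_j+\xi_j$ with $k_j\in\mathbb Z$ and $|\xi_j|<1/\ell$. Since $\lfloor\ell\xi_j\rfloor=\lfloor c\xi_j\rfloor$, we have
$$\lfloor\ell b_jt\rfloor-\lfloor cb_jt\rfloor=(\ell-c)k_j.$$
These identities telescope, because $\ell b_j=cb_{j+1}$. Thus $\lfloor\ell^dt\rfloor\equiv\lfloor c^dt\rfloor\pmod{\ell-c}$, and so
$$
qt\equiv\frac{(\ell-c-1)\{\ell^dt\}+\{c^dt\}}{\ell-c}\pmod1.
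$$
Concavity gives $\|c^dt\|\le(\ell-c)\|qt\|<\ell^{-1}\beta^{-d}$. Hence there is a real $\tau$ with $c^d\tau\equiv c^dt\pmod1$ and $|\tau|<\ell^{-d-1}$.

We show by induction that $\xi_j=b_j\tau$. The number $c(\xi_j-b_j\tau)$ is an integer. For $j=0$ this is the choice of $\tau$, and for $j>0$ it follows from $cb_j=\ell b_{j-1}$ and the induction hypothesis. Its absolute value is less than $(c+1)/\ell<1$, so it is zero.

Thus $b_j(t-\tau)\in\mathbb Z$ for all $j$. The $b_j$ have greatest common divisor $1$, so $t\equiv\tau\pmod1$. Since $q|\tau|<\frac12$, we obtain $q\|t\|=\|qt\|\le r(A)$. This proves (3).

Now put $x_j=(1+\kappa)^j+2$. By (2), we can start from a fixed set of radius at most $\ell^{-2}\beta^{-x_0}$. By (3), a set of radius at most $\ell^{-2}\beta^{-x_j}$ admits a block of any length up to $\lfloor x_j\rfloor$. A block of length $\lfloor x_j\rfloor$ divides the radius by at least $\ell^{x_j-2}=\beta^{x_{j+1}-x_j}$, so the process continues.

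As in the proof of (i), shorten the last block so that the size of the starting set plus the total length is $n-3$. This takes at most $\log_{1+\kappa}n+2$ blocks, and a block of length $d$ divides the radius by at least $\ell^d/\lambda_c$. The theorem now follows from (1). ∎

Theorem B gives no improvement for $\ell=4$, and it does not decide whether $F(n)=O(\ell^{-n})$ [GM, Question 6.2].
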